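\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{{\bs 1}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\matI}{\mathbb I}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\sA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Markov additive processes with two reflecting barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Markov additive process reflected at both ends of an interval $[0,B]$. The joint law of time, phase and the two local times at inverse local times is known when the modulating chain is finite and all jumps have the same sign. We determine this law for every Markov additive process. Jumps of both signs and a general modulating process are allowed, and there is no condition on moments or drift. The transform of the law solves a $2\times2$ block system built from the two-sided exit transforms of the free process. We give a necessary and sufficient condition for this system to have a unique bounded solution. The condition always holds when there is discounting or when the free process is unbounded.
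\end{abstract}

\noindent AMS Subject classification: Primary 60J55; Secondary 60G51, 60K25, 60K37

\section{Introduction}
This paper concerns a Markov additive process (MAP) $(X(t),J(t))$ whose additive component is kept in a strip $[0,B]$, $B>0$, by reflection. We take $X(0)=0$ and write the reflected process started at $z\in[0,B]$ as
\begin{equation}\label{eq:refl}
W(t)=z+X(t)+L(t)-U(t).
\end{equation}
In a queue with buffer size $B$, the \emph{local times} $L(t)$ and $U(t)$ are the unused capacity and the lost work. In a risk model they are the capital injections and the dividends. The transient behavior of this system is described by its law at the inverse local times
\[
\tau^L_x=\inf\{t\geq0:L(t)>x\},\qquad \tau^U_x=\inf\{t\geq0:U(t)>x\},\qquad x\geq 0.
\]

Ivanovs~\cite[Thm.~2]{source} found this law for a Markov-modulated Brownian motion (MMBM) with finitely many phases, apart from the case of zero drift and no discounting. His result extends formulas of Williams~\cite{williams} for Brownian motion. The method was carried over to spectrally negative L\'evy processes in~\cite{newapproach}. The most general result we know is due to Ivanovs and Palmowski~\cite[Sec.~6]{IP}. It covers MAPs with finitely many phases and no positive jumps, zero drift included, and phase-type positive jumps can be added by enlarging the phase space. In all these works one local time is continuous, so that its inverse is the clock of a new MAP with finitely many phases. This structure is lost when both barriers can be crossed by general jumps.

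Other related work treats different functionals. The law of $(W,J)$ at an exponential epoch is found in~\cite{potential,MRS} for one-sided jumps. For two-sided jumps there is a large literature on the stationary distribution and on the long-run behavior of $U$; see~\cite{AP} and the survey~\cite{AAGP}. Exit problems with a general modulating process are solved in~\cite{noba_scale} for a class of spectrally negative MAPs with finite jump activity.

Our main result, Theorem~\ref{thm:main}, removes the restrictions on both the jumps and the modulating process. It expresses the law at inverse local times through the transforms of the first exit of the \emph{free} process from $[0,B]$. With $N$ phases the formula involves the inverse of one $2N\times2N$ matrix, whatever the jumps. In general the inverse is replaced by a convergent series. The formula is as explicit as the exit transforms are. This cannot be avoided, because the exit transforms can in turn be read off from the law at inverse local times. They are also given by series of one-sided first passage kernels, which are the kind of data used in~\cite{source}.

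The proof compares two expressions for the unknown transform as a function of the initial level $z$. The Markov property gives its value, and a coupling gives its derivative. Differentiation in the initial level is a known device in singular control~\cite{KS}. Noba~\cite{noba} used it for the expected discounted local times of a doubly reflected L\'evy process with two-sided jumps, and our Lemma~\ref{lem:flow} is a version of this idea. Here we apply it to exponential functionals and eliminate the interior points, which yields a closed system for the two boundary values. This system is not a contraction, and its unique solvability needs a separate pathwise argument.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:lt} contains the main result and its proof, followed by the law of $(W,J,L,U)$ at an exponential epoch, formulas for the loss rates, and a closed form for stable processes.

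\section{Preliminaries}\label{sec:prelim}
We write $\matI$ for an identity matrix or kernel, and $\one$ for a vector or function identically equal to $1$.

\subsection{Two-sided reflection}
Let $X$ be a real c\`adl\`ag function with $X(0)=0$, and let $z\in[0,B]$. There is a unique triplet of c\`adl\`ag functions satisfying~\eqref{eq:refl} such that
\begin{itemize}
\item $W$ takes values in $[0,B]$,
\item $L$ and $U$ are non-decreasing and vanish at $0$,
\item $\int\ind{W(t)>0}\D L(t)=\int\ind{W(t)<B}\D U(t)=0$;
\end{itemize}
see~\cite{KLRS}. We write $W^z,L^z,U^z$ when the initial level matters. By~\cite[Thm.~1.7]{KLRS},
\begin{equation}\label{eq:lip}
|L^z(t)-L^y(t)|\leq|z-y|,\qquad |U^z(t)-U^y(t)|\leq|z-y|.
\end{equation}
Uniqueness implies that the solution on $[0,t]$ depends only on the path up to $t$. It also implies that after $t$ the system evolves as the reflection of $X(t+\cdot)-X(t)$ started at $W(t)$. Replacing $(X,z)$ by $(-X,B-z)$ interchanges $L$ and $U$; this is what we mean by \emph{symmetry}.

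\subsection{Markov additive processes}
Let $E$ be a Polish space, and let $(X,J)$ be the coordinate process on the c\`adl\`ag paths in $\R\times E$ with $X(0)=0$. Denote its right-continuous filtration by $(\mathcal F_t)$, and let the shift $\vartheta_t$ map a path to $(X(t+\cdot)-X(t),J(t+\cdot))$. By a MAP we mean a measurable family of laws $\p_i$, $i\in E$, with $\p_i(J(0)=i)=1$ and the following strong Markov property. For every stopping time $T$, on $\{T<\infty\}$ the conditional law given $\mathcal F_T$ of the path shifted by $\vartheta_T$ is $\p_{J(T)}$.

Nothing else is assumed. All L\'evy processes and all MAPs with finitely many phases are included. The modulating process may also be a diffusion, or a semi-Markov process together with its age.

For a random variable $Y$, an event $H$ and a time $T$, we let $\e[Y;H,J(T)]$ be the kernel on $E$ that maps a bounded Borel function $f$ to
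\[
i\mapsto\e_i[Yf(J(T));H,\,T<\infty].
\]
For finite $E$ this is a matrix. A signed kernel is \emph{bounded} if the total variations of its rows are bounded. The symbol $\e^z$ indicates that $W(0)=z$. A discount rate $q\geq0$ is fixed and mostly left out of the notation.

\subsection{Exit from the strip}\label{sec:exit}
Put $\tau(z)=\inf\{t\geq0:z+X(t)\notin[0,B]\}$ and define the random sets
\begin{align*}
I^-&=\{z\in[0,B]:\tau(z)<\infty,\ z+X(\tau(z))\leq0\},\\
I^+&=\{z\in[0,B]:\tau(z)<\infty,\ z+X(\tau(z))\geq B\}.
\end{align*}
By right-continuity, every $z$ with $\tau(z)<\infty$ lies in exactly one of them. Let $O(z)$ be the overshoot, that is, the distance from $z+X(\tau(z))$ to $[0,B]$. Both local times vanish before $\tau(z)$. If $z\in I^-$, then $\tau^L_0=\tau(z)$ and at this time $(W,L,U)=(0,O(z),0)$. If $z\in I^+$, then $\tau_0^U=\tau(z)$ and at this time $(W,L,U)=(B,0,O(z))$.

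The exit transforms are
\begin{align*}
C_s(z)&=\e[e^{-q\tau(z)-sO(z)};z\in I^+,J(\tau(z))],\\
D_s(z)&=\e[e^{-q\tau(z)-sO(z)};z\in I^-,J(\tau(z))],
\end{align*}
where $\mathrm{Re}(s)\geq0$. We also use the divided differences
\[
C_{s,\eta}=\frac{C_s-C_\eta}{\eta-s},\qquad D_{s,\eta}=\frac{D_s-D_\eta}{\eta-s},\qquad s>0,\ \eta\geq0,
\]
extended to $\eta=s$ by continuity. They are obtained from $C_s$ and $D_s$ on replacing $e^{-sO}$ by $\int_0^Oe^{-sx-\eta(O-x)}\D x$.

The exit transforms are determined by one-sided first passage. We recall the classical argument, given for L\'evy processes in~\cite{KK}. Let $q>0$. Let $T^-$ and $T^+$ be the kernels on $\R\times E$ giving the discounted law of position and phase at first passage below $0$ and above $B$, respectively. Let $\mathcal D$ and $\mathcal C$ be their restrictions to the event that this passage precedes the other one. Then $D_s$ and $C_s$ are the transforms of $\mathcal D$ and $\mathcal C$ in the overshoot. The strong Markov property gives $T^-=\mathcal D+\mathcal CT^-$ and $T^+=\mathcal C+\mathcal DT^+$. A c\`adl\`ag path crosses the strip finitely often in finite time, so $(T^+T^-)^n\one\to0$ pointwise. Iteration therefore yields
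\[
\mathcal D=\sum_{n\geq0}(\matI-T^+)T^-(T^+T^-)^n,\qquad
\mathcal C=\sum_{n\geq0}(\matI-T^-)T^+(T^-T^+)^n.
\]

\section{Inverse local times}\label{sec:lt}
\subsection{The main result}
Since $L$ may jump, $L(\tau^L_x)$ may exceed $x$, and we need a transform variable for the excess. For $a,b>0$ and $\eta\geq0$ define the bounded kernels
\begin{align*}
M^L(z)&=\int_0^\infty e^{-ax}\,\e^z\big[e^{-q\tau^L_x-bU(\tau^L_x)-\eta(L(\tau^L_x)-x)};J(\tau^L_x)\big]\D x,\\
M^U(z)&=\int_0^\infty e^{-bx}\,\e^z\big[e^{-q\tau^U_x-aL(\tau^U_x)-\eta(U(\tau^U_x)-x)};J(\tau^U_x)\big]\D x.
\end{align*}
These kernels determine the law of the whole system $(t,X,J,W,L,U)$ observed at inverse local times. Indeed, by right-continuity in $x$ and uniqueness of Laplace transforms, $M^L(z)$ gives the law of $(t,J,L,U)$ at $t=\tau^L_x$ for each $x$. At that time $W=0$ and $X=U-L-z$. The system then restarts from level $0$, which gives the finite-dimensional distributions in $x$. The same applies to $\tau^U_x$.

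Introduce the non-negative kernels
\begin{align*}
A^+&=e^{-aB}\matI+(a+b)\int_0^Be^{-az}C_b(z)\D z,\\
A^-&=e^{-bB}\matI+(a+b)\int_0^Be^{-b(B-z)}D_a(z)\D z,
\end{align*}
and the following block kernels on $\{0,B\}\times E$:
\begin{gather*}
\bM=\begin{pmatrix}M^L(0)&M^U(0)\\M^L(B)&M^U(B)\end{pmatrix},\qquad
\bA=\begin{pmatrix}0&A^+\\A^-&0\end{pmatrix},\\
\bS=\int_0^B\begin{pmatrix}e^{-az}\matI&0\\0&e^{-b(B-z)}\matI\end{pmatrix}
\begin{pmatrix}D_\eta&(a+b)C_{b,\eta}-C_\eta\\(a+b)D_{a,\eta}-D_\eta&C_\eta\end{pmatrix}(z)\D z.
\end{gather*}
Finally, consider the event
\[
\cN=\Big\{L(\infty)+U(\infty)<\infty,\quad\limsup_{t\to\infty}X(t)-\liminf_{t\to\infty}X(t)=B\Big\}.
\]
By~\eqref{eq:lip} it does not depend on the initial level, and hence it is shift invariant.

\begin{thm}\label{thm:main}
For every MAP, all $a,b>0$ and all $q,\eta\geq0$,
\begin{equation}\label{eq:main}
\begin{pmatrix}\matI&-A^+\\-A^-&\matI\end{pmatrix}\bM=\bS,
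\end{equation}
and for every $z\in[0,B]$,
\begin{equation}\label{eq:inner}
[M^L(z),M^U(z)]=[D_{a,\eta}(z),C_{b,\eta}(z)]+[D_a(z),C_b(z)]\,\bM.
\end{equation}
Equation~\eqref{eq:main} has a unique bounded solution if and only if
\begin{equation}\label{eq:cond}
q>0\qquad\text{or}\qquad\p_i(\cN)=0\text{ for all }i\in E.
\end{equation}
In that case $\bM=\sum_{n\geq0}\bA^n\bS$, with each row converging in total variation. If in addition $E$ is finite, then $\matI-\bA$ is invertible and $\bM=(\matI-\bA)^{-1}\bS$.
\end{thm}

We add three comments. First, the values $q>0$ already determine the law, so the theorem identifies it without exception. When~\eqref{eq:cond} fails, $\bM$ is the monotone limit as $q\downarrow0$ of the unique solutions.

Second, $X$ is bounded on $\cN$, so zero drift causes no difficulty. Suppose that $J$ is finite and irreducible. Then $X$ observed at the returns of $J$ to its initial state (at integer times if there is one state) is a random walk. Either this walk is unbounded, or it vanishes identically, and in the latter case the Markov property makes $X(t)$ a function of $J(t)$. In particular~\eqref{eq:cond} holds for every L\'evy process and every MMBM, also when $q=0$. It fails when $q=0$, $J$ is an irreducible chain on $\{0,1\}$ and $X(t)=B(J(t)-J(0))$.

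Third, the exit transforms are necessary data, since
\[
D_s(z)=\e^z\big[e^{-q\tau_0^L-sL(\tau^L_0)};U(\tau^L_0)=0,J(\tau^L_0)\big],
\]
and symmetrically for $C_s(z)$. Thus the problem at inverse local times is equivalent to the exit problem for the same strip.

\subsection{Proof}
We begin with the dependence of a fixed reflected path on its initial level. If $z<y$ and $y\in I^-$, then $z+X$ stays below $B$ until $\tau(y)$ and is negative at $\tau(y)$, so $z\in I^-$. Hence
\[
[0,c)\subset I^-\subset[0,c],\qquad\text{where }c=\sup I^-\text{ and }\sup\emptyset=0.
\]

\begin{lem}\label{lem:flow}
The following statements hold for every c\`adl\`ag path.
\begin{itemize}
\item[(i)] If $0\leq z\leq y\leq c$, then $U^y=U^z$ and $L^y=(L^z-(y-z))^+$.
\item[(ii)] For every $t\geq0$ and almost every $z\in[0,B]$,
\[
\partial_zL^z(t)=-\ind{z\in I^-,\,\tau(z)\leq t},\qquad
\partial_zU^z(t)=\ind{z\in I^+,\,\tau(z)\leq t}.
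\]
\end{itemize}
\end{lem}
\begin{proof}
Let $z<y$ with $y\notin I^+$. Put $\ell(t)=(-z-\inf_{s\leq t}X(s))^+$, so that $z+X+\ell$ is the one-sided reflection of $z+X$ at $0$. Before $\tau(y)$ we have $\ell\leq y-z$, and so $z+X+\ell\leq y+X\leq B$. If $\tau(y)<\infty$, then $X(\tau(y))\leq-y$ is the running infimum, and $z+X+\ell$ vanishes at $\tau(y)$. By uniqueness, $L^z=\ell$ and $U^z=0$ up to and including $\tau(y)$. At this time
\begin{equation}\label{eq:meet}
W^z=W^y=0,\qquad U^z=U^y=0,\qquad L^z=L^y+y-z,
\end{equation}
and afterwards the two systems have the same increments. Thus $U^y=U^z$ and $L^y=(L^z-(y-z))^+$ whenever $z<y\notin I^+$. This proves (i) for $y<c$, and~\eqref{eq:lip} extends it to $y=c$.

By symmetry, $L^y=L^z$ whenever $z<y$ and $z\notin I^-$. Hence $\partial_zL^z(t)=0$ for $z>c$. For $z<c$ we have $L^z(t)=(L^0(t)-z)^+$. If $z<L^0(t)$, then $L^z(t)>0$ and so $\tau(z)\leq t$. Conversely, if $\tau(z)\leq t$, then $L^0(t)\geq z$ by~\eqref{eq:meet} applied to the levels $0$ and $z$. This gives the formula for $L$ in (ii), and the formula for $U$ follows by symmetry.
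\end{proof}

The next lemma gives both the value and the derivative of $M^L$ and $M^U$ in terms of their boundary values. The formulas for derivatives are meant in integrated form, after applying the kernels to a bounded function and fixing the initial phase.

\begin{lem}\label{lem:two}
As functions of $z\in[0,B]$,
\begin{align}
M^L&=D_{a,\eta}+D_aM^L(0)+C_bM^L(B),\label{eq:val}\\
(M^L)'&=aD_{a,\eta}-D_\eta+aD_aM^L(0)-bC_bM^L(B),\label{eq:der}\\
M^U&=C_{b,\eta}+D_aM^U(0)+C_bM^U(B),\label{eq:valU}\\
(M^U)'&=C_\eta-bC_{b,\eta}+aD_aM^U(0)-bC_bM^U(B).\label{eq:derU}
\end{align}
\end{lem}
\begin{proof}
By symmetry it is enough to treat $M^L$. Fix a bounded Borel function $f$. For the system started at $z$ put
\begin{gather*}
k(z,x)=e^{-q\tau^L_x-bU(\tau^L_x)-\eta(L(\tau^L_x)-x)}f(J(\tau^L_x))\ind{\tau^L_x<\infty},\\
m(z)=\int_0^\infty e^{-ax}k(z,x)\D x.
\end{gather*}
Then $\e_im(z)=(M^L(z)f)(i)$. Write $\tau=\tau(z)$ and $O=O(z)$. If $\tau=\infty$, then $m(z)=0$. Otherwise we restart the system at $\tau$ and get
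\begin{equation}\label{eq:restart}
m(z)=\begin{cases}
e^{-q\tau}\Big(f(J(\tau))\int_0^Oe^{-ax-\eta(O-x)}\D x+e^{-aO}\,m(0)\circ\vartheta_\tau\Big),&z\in I^-,\\[1mm]
e^{-q\tau-bO}\,m(B)\circ\vartheta_\tau,&z\in I^+.
\end{cases}
\end{equation}
The strong Markov property now gives~\eqref{eq:val}.

Lemma~\ref{lem:flow}(i) shows that $k(y,x)=k(z,x+y-z)$ for $z\leq y\leq c$. Therefore
\[
m(z)=\int_z^ce^{-a(y-z)}k(y,0)\D y+e^{-a(c-z)}m(c),\qquad z\in[0,c].
\]
Here $k(y,0)=e^{-q\tau(y)-\eta O(y)}f(J(\tau(y)))$ for $y<c$, because $y\in I^-$.

On $[c,B]$ the function $L^z$, and hence $\tau^L_x$, does not depend on $z$. If $\tau^L_x<\infty$, then every $z>c$ has $\tau(z)\leq\tau^L_x$ and so lies in $I^+$. Lemma~\ref{lem:flow}(ii) then gives $U^z(\tau^L_x)=U^c(\tau^L_x)+z-c$. Consequently
\[
m(z)=e^{-b(z-c)}m(c),\qquad z\in[c,B].
\]
Thus $m$ is Lipschitz on $[0,B]$. Recalling that $m$ vanishes outside $I^-\cup I^+$, we obtain
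\[
m'(z)=(am(z)-k(z,0))\ind{z\in I^-}-bm(z)\ind{z\in I^+}\quad\text{for a.e. }z.
\]
The right side is bounded by a constant. Integrate in $z$, insert~\eqref{eq:restart} and take expectations. Fubini's theorem and the strong Markov property yield~\eqref{eq:der}.
\end{proof}

It remains to control the powers of $\bA$. Its rows may have mass greater than $1$: for $X(t)=t$, $q=0$ and $a=b$ we have $A^+=2-e^{-aB}$.

\begin{lem}\label{lem:powers}
Let $\gamma=\max(a,b)$. Then $\bA^n\one\leq e^{\gamma B}$ for all $n$. If~\eqref{eq:cond} holds, then $\bA^n\one\to0$ pointwise. If~\eqref{eq:cond} fails, then $\bA$ has a non-zero bounded invariant function.
\end{lem}
\begin{proof}
\emph{Step 1: a pathwise version of $\bA$.} Let $\tau_t(z)=t+\tau(z)\circ\vartheta_t$, $O_t(z)=O(z)\circ\vartheta_t$ and $I^\pm_t=I^\pm\circ\vartheta_t$. For a fixed path define a non-negative bounded kernel $\sA$ on $\{0,B\}\times[0,\infty)$ by
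\begin{align*}
\sA h(0,t)&=e^{-aB}h(B,t)+(a+b)\int_{I_t^+}e^{-az-bO_t(z)}h(B,\tau_t(z))\D z,\\
\sA h(B,t)&=e^{-bB}h(0,t)+(a+b)\int_{I_t^-}e^{-b(B-z)-aO_t(z)}h(0,\tau_t(z))\D z.
\end{align*}
Call a bounded measurable random function $h$ \emph{homogeneous} if $h(w,t)=e^{-qt}h(w,0)\circ\vartheta_t$, and put $\overline h(w,i)=\e_ih(w,0)$. For such $h$ the function $\sA h$ is again homogeneous, and the strong Markov property at $\tau(z)$ gives
\begin{equation}\label{eq:inter}
\overline{\sA h}=\bA\overline h.
\end{equation}
In particular, with $h_q(w,t)=e^{-qt}$,
\begin{equation}\label{eq:An}
\bA^n\one(w,i)=\e_i[\sA^nh_q(w,0)].
\end{equation}

\emph{Step 2: excessive functions.} Fix the path and a horizon $T<\infty$. For $z\in[0,B]$ let
\[
v_T(z,t)=e^{-aL^z(T-t)-bU^z(T-t)}\circ\vartheta_t\quad\text{if }t\leq T,\qquad v_T(z,t)=0\quad\text{if }t>T.
\]
Let $t\leq T$. By Lemma~\ref{lem:flow}(ii), almost every $z$ falls into one of three cases:
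\begin{itemize}
\item $\tau_t(z)>T$; then $v_T(z,t)=1$ and $\partial_zv_T=0$;
\item $\tau_t(z)\leq T$ and $z\in I^-_t$; then $v_T(z,t)=e^{-aO_t(z)}v_T(0,\tau_t(z))$ and $\partial_zv_T=av_T$;
\item $\tau_t(z)\leq T$ and $z\in I^+_t$; then $v_T(z,t)=e^{-bO_t(z)}v_T(B,\tau_t(z))$ and $\partial_zv_T=-bv_T$.
\end{itemize}
Integrate the $z$-derivatives of $e^{-az}v_T(z,t)$ and $e^{-b(B-z)}v_T(z,t)$ over $[0,B]$. This gives
\begin{equation}\label{eq:exc}
v_T=\sA v_T+g_T\quad\text{on }\{0,B\}\times[0,\infty),
\end{equation}
where $g_T(w,t)=0$ for $t>T$, and for $t\leq T$
\[
g_T(0,t)=\int_0^Bae^{-az}\ind{\tau_t(z)>T}\D z,\qquad
g_T(B,t)=\int_0^Bbe^{-b(B-z)}\ind{\tau_t(z)>T}\D z.
\]
Iterating~\eqref{eq:exc} we find
\begin{equation}\label{eq:bounds}
\sA^nv_T\leq v_T,\qquad\sum_{n\geq0}\sA^ng_T\leq v_T\leq1.
\end{equation}

\emph{Step 3: mass at late times.} For a time interval $\Gamma$ let $1_\Gamma$ be the indicator of $\{0,B\}\times\Gamma$. Step 2 shows that $|\partial_z\log v_T(z,t)|\leq\gamma$ for $t\leq T$. So for $s\leq t\leq T$ and $w,w'\in\{0,B\}$,
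\[
v_T(w,0)=v_t(w,0)\,v_T(W^w(t),t)\leq v_s(w,0)\,e^{\gamma B}v_T(w',t).
\]
For fixed $w$ this says that $v_T(w,0)1_{[s,T]}\leq e^{\gamma B}v_s(w,0)\,v_T$ as functions of $(w',t)$. Apply $\sA^n$, evaluate at $(w,0)$, use~\eqref{eq:bounds} and divide by $v_T(w,0)>0$. Letting $T\to\infty$ we obtain
\begin{equation}\label{eq:tail}
\sA^n1_{[s,\infty)}(w,0)\leq e^{\gamma B}e^{-aL^w(s)-bU^w(s)}\qquad\text{for all }n\geq0,\ s\geq0.
\end{equation}
With $s=0$ this gives $\sA^nh_q(w,0)\leq e^{\gamma B}$, and~\eqref{eq:An} proves the first claim.

\emph{Step 4: intervals of small oscillation.} Suppose that the oscillation of $X$ on $[s,s')$ is at most $B-\delta$, where $\delta>0$ and $s'\leq\infty$. For $s\leq t\leq T<s'$, the set of $z$ with $\tau_t(z)>T$ has measure at least $\delta$. Hence $g_T\geq\varepsilon1_{[s,T]}$ with $\varepsilon=\delta\min(a,b)e^{-\gamma B}$. Using~\eqref{eq:bounds} and letting $T\uparrow s'$ we get $\sum_n\sA^n1_{[s,s')}\leq1/\varepsilon$. In particular $\sA^n1_{[s,s')}\to0$. Since $X$ is c\`adl\`ag, a bounded interval $[0,s)$ is a finite union of intervals of this kind. Therefore
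\begin{equation}\label{eq:head}
\sA^n1_{[0,s)}\to0\qquad\text{for every }s<\infty.
\end{equation}

\emph{Step 5: convergence.} By~\eqref{eq:tail} and~\eqref{eq:head}, for every $s$,
\[
\limsup_{n\to\infty}\sA^nh_q(w,0)\leq e^{\gamma B}e^{-qs-aL^w(s)-bU^w(s)}.
\]
So $\sA^nh_q(w,0)\to0$ if $q>0$ or if $L(\infty)+U(\infty)=\infty$. Now let $L(\infty)+U(\infty)<\infty$. Then~\eqref{eq:refl} gives $\limsup X-\liminf X\leq B$, and outside $\cN$ the inequality is strict. In that case Step 4 applies to $[s,\infty)$ for some $s$, and together with~\eqref{eq:head} it again gives $\sA^nh_q(w,0)\to0$. Under~\eqref{eq:cond}, bounded convergence in~\eqref{eq:An} now shows that $\bA^n\one\to0$.

\emph{Step 6: the exceptional case.} Let $q=0$ and $\p_i(\cN)>0$ for some $i$. On $\cN$ the oscillation of $X$ on each $[t,\infty)$ is at least $B$, so at most one $z$ has $\tau_t(z)=\infty$. Hence $g_T\to0$ pointwise as $T\to\infty$. Also $v_T$ converges boundedly to a function $v_\infty$, which is strictly positive on $\cN$. By~\eqref{eq:exc}, $h=v_\infty1_{\cN}$ satisfies $\sA h=h$. It is homogeneous because $\cN$ is shift invariant. By~\eqref{eq:inter} we have $\bA\overline h=\overline h$, and $\overline h(0,i)>0$.
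\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:inner} combines~\eqref{eq:val} and~\eqref{eq:valU}. From~\eqref{eq:val} and~\eqref{eq:der} we get
\begin{align*}
aM^L-(M^L)'&=D_\eta+(a+b)C_bM^L(B),\\
bM^L+(M^L)'&=(a+b)D_{a,\eta}-D_\eta+(a+b)D_aM^L(0).
\end{align*}
Multiply the first line by $e^{-az}$ and the second by $e^{-b(B-z)}$, and integrate over $[0,B]$. The left sides become $M^L(0)-e^{-aB}M^L(B)$ and $M^L(B)-e^{-bB}M^L(0)$. This is the first column of~\eqref{eq:main}. The second column follows in the same way from~\eqref{eq:valU} and~\eqref{eq:derU}.

Any bounded solution $\bM'$ of~\eqref{eq:main} satisfies $\bM'=\sum_{k<n}\bA^k\bS+\bA^n\bM'$. The total variations of the rows of the last term are at most a constant times $\bA^n\one$. Under~\eqref{eq:cond} they tend to $0$ by Lemma~\ref{lem:powers}, which proves uniqueness and the series. For finite $E$ we then have $\bA^n\to0$, so $\matI-\bA$ is invertible.

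If~\eqref{eq:cond} fails, let $\overline h$ be the invariant function from Lemma~\ref{lem:powers}. For any probability measure $\mu$ on $\{0,B\}\times E$, the kernel $\bM+\overline h\otimes\mu$ is another bounded solution.
\end{proof}

\subsection{The distribution at an exponential epoch}
The kernel $\bA$ also gives the joint law of level, phase and both local times at an independent exponential time $e_q$ of rate $q>0$. For purely imaginary $\theta$ put
\begin{align*}
V(z)&=\e^z\big[e^{\theta W(e_q)-aL(e_q)-bU(e_q)};J(e_q)\big],\\
G(z)&=\big(e^{\theta z}\matI-D_\theta(z)-e^{\theta B}C_{-\theta}(z)\big)\,\e\big[e^{\theta X(e_q)};J(e_q)\big].
\end{align*}

\begin{prop}
For every MAP, all $a,b,q>0$ and all $z\in[0,B]$,
\begin{gather*}
V(z)=G(z)+D_a(z)V(0)+C_b(z)V(B),\\
\begin{pmatrix}V(0)\\V(B)\end{pmatrix}=\sum_{n\geq0}\bA^n\int_0^B\begin{pmatrix}(a-\theta)e^{-ay}G(y)\\(b+\theta)e^{-b(B-y)}G(y)\end{pmatrix}\D y.
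\end{gather*}
\end{prop}
\begin{proof}
The strong Markov property at $\tau(z)$ and the lack of memory of $e_q$ show that $G(z)=\e[e^{\theta(z+X(e_q))};e_q<\tau(z),J(e_q)]$. They also give the first identity. By Lemma~\ref{lem:flow}(ii), $\partial_zW^z(t)=\ind{\tau(z)>t}$ for a.e.~$z$. Differentiating along each path and taking expectations, we obtain
\[
V'=\theta G+aD_aV(0)-bC_bV(B).
\]
Now integrate $e^{-az}(aV-V')$ and $e^{-b(B-z)}(bV+V')$ over $[0,B]$, and iterate the resulting system using Lemma~\ref{lem:powers}.
\end{proof}

\subsection{Stationary overflow and unused capacity}
In this subsection $J$ is finite and irreducible, $X$ is a.s.\ unbounded, and $\e_i\sup_{t\leq1}|X(t)|<\infty$ for all $i$. We compute the row vectors $\bs\ell^L$ and $\bs\ell^U$ with entries
\[
\ell^L_j=\lim_{t\to\infty}\frac1t\int_{[0,t]}\ind{J(s)=j}\D L(s),\qquad
\ell^U_j=\lim_{t\to\infty}\frac1t\int_{[0,t]}\ind{J(s)=j}\D U(s).
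\]
For an MMBM they are given in~\cite{DIKM,source}. General jumps are allowed in~\cite{AP}, where the answer involves the stationary distribution and, as noted in~\cite{source}, an assumption on the number of roots of an equation. The formulas below need neither.

There is a $t_0$ with $\min_i\p_i(\sup_{t\leq t_0}|X(t)|>B)>0$, so $\e_i\tau(z)$ is bounded in $z$ and $i$. For $q=0$ let $\overline C=\int_0^BC_0(z)\D z$ and $\overline D=\int_0^BD_0(z)\D z$. The matrix $(\overline C+\overline D)/B$ is stochastic. Choose an invariant probability row vector $\bs\nu$ for it, and put $\overline\tau=\sum_i\nu_i\int_0^B\e_i\tau(z)\D z\in(0,\infty)$.

\begin{prop}
The above limits exist a.s.\ for every initial state, and
\begin{align*}
\overline\tau\,\bs\ell^L&=\bs\nu\Big(\int_0^B\e[B-z+O(z);z\in I^-,J(\tau(z))]\D z-\overline C\,\overline D\Big),\\
\overline\tau\,\bs\ell^U&=\bs\nu\Big(\int_0^B\e[z+O(z);z\in I^+,J(\tau(z))]\D z-\overline D\,\overline C\Big).
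\end{align*}
\end{prop}
\begin{proof}
By symmetry we treat only $L$. Let $L^z_j(t)=\int_{[0,t]}\ind{J(s)=j}\D L^z(s)$. By Lemma~\ref{lem:flow}(ii), $L^0-L^z$ is non-decreasing in time and at most $B$. Hence $0\leq L^0_j-L^z_j\leq B$ and
\[
L^0_j(s+t)\leq L^0_j(s)+L^0_j(t)\circ\vartheta_s.
\]
Put $\sigma=\min(\tau(B/2),1)>0$. By~\eqref{eq:lip}, $L^0(\sigma)\leq B/2+\sup_{t\leq1}|X(t)|$. The number of iterates of $\sigma$ in $[0,1]$ has finite mean, because $\max_i\e_ie^{-\sigma}<1$. Subadditivity and the strong Markov property then give $\e_iL^0(1)<\infty$.

When $J$ is stationary, $\vartheta_1$ is measure preserving and ergodic. By the subadditive ergodic theorem~\cite{kingman} and monotonicity in $t$, the ratio $L_j^0(t)/t$ converges a.s.\ and in mean to a constant. Every phase has positive stationary probability, so this holds for all initial phases, and by the bound on $L^0_j-L^z_j$ for all initial levels. It follows that the matrix $R(z)$ with entries $\e_i\int_0^\infty e^{-qt}\D L^z_j(t)$ is finite for $q>0$, and that $qR(0)\to\one\bs\ell^L$ as $q\downarrow0$.

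Take $q>0$ and $\eta=0$, and let $a,b\downarrow0$. Then $M^L(z)$ increases to $R(z)$, and~\eqref{eq:val}, \eqref{eq:der} become
\begin{align*}
R(z)&=\e[e^{-q\tau(z)}O(z);z\in I^-,J(\tau(z))]+D_0(z)R(0)+C_0(z)R(B),\\
R(z)&=R(0)-\int_0^zD_0(y)\D y.
\end{align*}
Substitute the second line into the first and integrate over $z$. Writing $\overline C^q,\overline D^q$ for the discounted versions of $\overline C,\overline D$, we get
\[
(B\matI-\overline C^q-\overline D^q)R(0)=\int_0^B\e[e^{-q\tau(z)}(B-z+O(z));z\in I^-,J(\tau(z))]\D z-\overline C^q\,\overline D^q.
\]
Multiply by $\bs\nu$ on the left. Since $B\bs\nu=\bs\nu(\overline C+\overline D)$, the left side becomes
\[
\bs\nu\int_0^B\e[1-e^{-q\tau(z)};J(\tau(z))]\D z\;R(0),
\]
which tends to $\overline\tau\,\bs\ell^L$ as $q\downarrow0$. Monotone convergence on the right completes the proof.
\end{proof}

\subsection{Special cases}
We first relate Theorem~\ref{thm:main} to the earlier results. For an MMBM there are no overshoots, so $C_{b,\eta}=D_{a,\eta}=0$. Restricted to the phases in which $X$ can decrease, $M^L(0)$ equals $((a+b)\matI-F^L(-b,q))^{-1}$, where $F^L$ is the matrix exponent sought in~\cite{source}.

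Next take a spectrally negative MAP as in~\cite{IP}, and let $q>0$. Let $F$ be its matrix exponent including the killing, and let $\mathcal W$ be its scale matrix. Put $Z(z)=e^{az}(\matI-\int_0^ze^{-ay}\mathcal W(y)\D y\,F(a))$. The exit identities of~\cite[Sec.~3]{IP} read
\[
C_s(z)=\mathcal W(z)\mathcal W(B)^{-1},\qquad D_a(z)=Z(z)-\mathcal W(z)\mathcal W(B)^{-1}Z(B).
\]
For any matrix $Y$, the function $Z(z)Y$ satisfies~\eqref{eq:valU}. Since $Z'=aZ-\mathcal WF(a)$, it satisfies~\eqref{eq:derU} if $((a+b)Z(B)-\mathcal W(B)F(a))Y=\matI$. The matrix multiplying $Y$ is invertible, since a non-zero null vector would in the same way produce a non-zero invariant vector of $\bA$. Uniqueness in Theorem~\ref{thm:main} gives
\[
M^U(z)=Z(z)\big((a+b)Z(B)-\mathcal W(B)F(a)\big)^{-1}.
\]
This is the result of~\cite[Sec.~6]{IP} in resolvent form.

Finally we solve an example that these results do not cover. Let $X$ be strictly stable of index $\alpha\in(0,2)$, with jumps of both signs. Take $q=0$ and, by scaling, $B=1$. Put $u=\alpha\p(X(1)>0)$ and $v=\alpha-u$, both of which lie in $(0,1)$. For $y,s>0$ define
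\begin{gather*}
w^+(y)=\frac{\sin\pi u}{\pi}\,y^{-u}(1+y)^{-v},\\
\phi^+(s)=s\int_0^\infty e^{-sy}w^+(y)\D y,\qquad
\psi^+(s)=v\int_0^\infty e^{-sy}\frac{w^+(y)}{1+y}\D y.
\end{gather*}
Define $w^-,\phi^-,\psi^-$ by interchanging $u$ and $v$. These integrals are confluent hypergeometric functions. Let
\[
\Delta(a,b)=\phi^-(a)\phi^+(b)+\phi^-(a)\psi^+(b)+\psi^-(a)\phi^+(b).
\]
The law of the first overshoot $L(\tau^L_0)$ was found by Kyprianou~\cite{kyprianou}. The next result gives the joint law of $L$ and $U$ at every $\tau^L_x$.

\begin{prop}
For $a,b,\eta>0$ with $\eta\neq a$,
\[
M^L(0)=\frac{\Delta(\eta,b)-\Delta(a,b)}{(\eta-a)\Delta(a,b)},\qquad
M^L(1)=\frac{\psi^-(a)\phi^-(\eta)-\phi^-(a)\psi^-(\eta)}{(\eta-a)\Delta(a,b)}.
\]
\end{prop}
\begin{proof}
By Rogozin's formula~\cite{rogozin}, for $z\in(0,1)$ the overshoot on $\{z\in I^+\}$ has density
\[
p(z,y)=w^+(y)\frac{z^v(1-z)^u}{1+y-z},\qquad y>0.
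\]
With $\omega(z)=z^{v-1}(1-z)^{u-1}$, differentiation gives
\[
\partial_zp-\frac{\partial_y(yp)}{1-z}=\omega(z)\frac{v\,w^+(y)}{1+y}.
\]
Multiply by $e^{-sy}$ and integrate by parts in $y$. There is no boundary term, because $u<1$. Together with symmetry this yields
\[
sC_s+C_s'=\omega(z)\big(\psi^+(s)+z\phi^+(s)\big),\qquad
sD_s-D_s'=\omega(z)\big(\psi^-(s)+(1-z)\phi^-(s)\big).
\]
Put $r_0=1+(\eta-a)M^L(0)$ and $r_1=(\eta-a)M^L(1)$. Equating the derivative of~\eqref{eq:val} with~\eqref{eq:der}, we find
\[
(aD_a-D_a')r_0-(bC_b+C_b')r_1=\eta D_\eta-D_\eta'.
\]
After division by $\omega(z)$ both sides are affine in $z$. Comparing the slopes and the values at $z=1$ gives
\[
\phi^-(a)r_0+\phi^+(b)r_1=\phi^-(\eta),\qquad
\psi^-(a)r_0-(\psi^+(b)+\phi^+(b))r_1=\psi^-(\eta).
\]
The determinant of this system is $-\Delta(a,b)\neq0$, and solving it proves the claim.
\end{proof}

For driftless Brownian motion $C_s(z)=z$ and $D_s(z)=1-z$, so the same computation applies with $\omega=1$, $\phi^\pm(s)=s$ and $\psi^\pm=1$. It gives $M^L(0)=(a+b/(1+b))^{-1}$. Thus $U(\tau^L_x)$ is a compound Poisson process with unit rate and standard exponential jumps, in agreement with~\cite{source}.

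\end{document}
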